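# About distinguishing the NMSSM from the MSSM by direct dark matter detection

Claude

*Autonomous unpublished manuscript*

## Abstract

Elastic and inelastic neutralino–nucleus scattering are compared in the minimal and next-to-minimal supersymmetric models (MSSM and NMSSM), at tree level with heavy squarks. We prove that a limit on elastic scattering opens a gap in the inelastic event rate of the MSSM, for arbitrary complex gaugino and higgsino masses. Take a 1 TeV neutralino forming the halo, 4 ≤ tan β ≤ 60, and heavy Higgs bosons above 2 TeV. Its coherent inelastic rate is then either below 0.05% or above 92% of the pure higgsino rate, on every target. The lower edge of the gap is optimal at leading order in m_Z². The NMSSM fills the gap, so direct detection can tell the two models apart.

PACS numbers: 95.35.+d, 14.80.Ly, 12.60.Jv

## 1. Introduction

Xenon detectors now limit the spin-independent cross section of a TeV dark matter particle to a few times 10⁻⁴⁷ cm² [1]. They have also begun to explore high recoil energies, where LZ reports one candidate at 248 keV with a global significance of 2.6σ [2]. Such recoils arise when the dark matter particle scatters into a slightly heavier partner [3]. A pair of higgsinos is the standard supersymmetric example [4], although solar capture constrains it strongly [5].

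Bednyakov and Klapdor-Kleingrothaus [6] derived the elastic neutralino–quark Lagrangian of the NMSSM and found, by a scan, sizable event rates in ⁷³Ge. They concluded that the NMSSM is as promising as the MSSM. They left open whether direct detection could distinguish the two. Here we show that it can: the NMSSM gives a range of event rates, about three orders of magnitude wide, that no choice of MSSM gaugino and higgsino masses reproduces.

Elastic rates in the NMSSM have since been mapped and compared with the MSSM by larger scans [7]. Their cancellations are understood in both models [8–10]. Martin showed numerically that elastic limits force higgsino dark matter to be very pure [11].

The closest work concerns the LZ candidate. Singlino mixing can reduce the inelastic coupling, as shown by Bisal, Cao and Li [12] and by Lian and Yang [13]. Lee and Youn used the same mechanism in a singlet–doublet model [14]. They also examined two limiting MSSM spectra, a higgsino pair and a bino–wino pair, and argued that neither gives their coupling naturally [15]. Limiting cases and scans cannot exclude tuned spectra, and a splitting of 10⁻⁶ of the mass is often tuned anyway. The new result here is Theorem 1, which covers all masses and phases, however tuned.

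Section 2 describes the neutralino sector and Sec. 3 gives the scattering rates. Section 4 derives four constraints on the MSSM. In Sec. 5 we combine them into the gap, show that the NMSSM fills it, and give numbers. Section 6 concludes.

## 2. The neutralino Lagrangian

We use the superpotential λH₁H₂N − kN³/3 of [6], with ⟨N⟩ = x, v = 174 GeV and tan β ≥ 1. Put μ = −λx and M_N = −2kx. Let n = (g₁, g₂, n₃, n₄, n₅) collect the bino, wino, two higgsino and singlino components. The mass matrix is defined by

$$
\begin{aligned}
n^T\mathsf M n={}&M_1g_1^2+M_2g_2^2-2\mu n_3n_4+2m_Z\,a\,(n_3\cos\beta-n_4\sin\beta)\\
&+2\lambda v\,n_5(n_3\sin\beta+n_4\cos\beta)+M_Nn_5^2 .
\end{aligned}\tag{1}
$$

Here a = w₁g₁ + w₂g₂ is the zino component, with (w₁, w₂) = (−s_W, c_W).

The neutralinos are orthonormal solutions of $(\mathsf Mn)^*=mn$. Unprimed symbols refer to the lightest one, χ, of mass m > 0. Primed symbols refer to another one, χ′, of mass m′ = m + δ.

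The MSSM is obtained by deleting n₅ and letting M₁, M₂ and μ be arbitrary complex numbers. Opposite phase rotations of gauginos and higgsinos make μ real and non-negative without changing any coupling below. Define

$$
h=\tfrac1{\sqrt2}\big(n_3-n_4,\ i(n_3+n_4)\big),\qquad
C,S=\tfrac1{\sqrt2}(\sin\beta\pm\cos\beta),\qquad b=\sin2\beta .
$$

Then C² + S² = 1, C² − S² = b and 2CS = |cos 2β|. With u = m_Z(C, iS) and t = uᵀh, the MSSM form (1) becomes ΣM_j g_j² + μhᵀh + 2at. The eigenvalue equations are

$$
M_jg_j+w_jt=m\,g_j^*\qquad(j=1,2),\tag{2}
$$

$$
(\mu-m)\,h_R=-m_Z(Ca_R,\,-Sa_I),\qquad(\mu+m)\,h_I=-m_Z(Ca_I,\,Sa_R).\tag{3}
$$

The subscripts R and I denote real and imaginary parts. A vector with g₁ = g₂ = t = 0 has $|\mathsf Mn|=\mu|n|$, so m ≤ μ always.

We also regard complex numbers as real two-vectors, and write p×q = p₁q₂ − p₂q₁. For complex numbers this equals Im(p\*q). If m ≠ μ, Eq. (3) gives

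$$
t^*=-\Pi a,\qquad \Pi={\rm diag}(\pi_+,\pi_-),\qquad
\pi_\pm=\frac{m_Z^2(m\pm\mu b)}{\Delta},\qquad \Delta=\mu^2-m^2 .\tag{4}
$$

Equations (2)–(4) also hold with primes, with Δ′ = μ² − m′².

## 3. Neutralino–nucleus elastic and inelastic scattering

We work at tree level and neglect squark exchange. As in [6], χ makes up the local halo.

**Inelastic scattering.** A single Majorana fermion has no vector current, but a pair of them does. When χ′ is kinematically accessible, Z exchange adds to the Lagrangian of [6] the term

$$
\mathcal L_V=\pm\sqrt2\,G_F\,Z_V\;i\bar\chi'\gamma^\mu\chi\sum_q(T_{3q}-2Q_qs_W^2)\,\bar q\gamma_\mu q .
$$

In both models,

$$
Z_V=\big|{\rm Im}(n_3^*n_3'-n_4^*n_4')\big|=\big|h_R\times h_R'+h_I\times h_I'\big|\le1 .\tag{5}
$$

For a nucleus of mass M_A, weak charge Q_W and form factor F, the coherent cross section is

$$
\frac{d\sigma}{dE_r}=Z_V^2\,\frac{G_F^2M_AQ_W^2F^2}{4\pi v_\chi^2},\qquad
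v_\chi>\frac{M_AE_r/M_{\rm red}+\delta}{\sqrt{2M_AE_r}} .
$$

A pure higgsino pair has Z_V = 1, which corresponds to 7.4×10⁻³⁹ cm² per neutron. Let R_H be its coherent event rate for the same m and δ. For any target, halo and energy window,

$$
R/R_H=Z_V^2 .\tag{6}
$$

**Elastic scattering.** The Higgs couplings of χ are derivatives of its mass, $\partial m={\rm Re}(n^T\partial\mathsf M\,n)$ [8]. Take the light doublet scalar to be Standard-Model-like, and let m_H be the mass of the heavy one. Their exchange gives

$$
\sigma_{SI}=\frac{f^2m_p^4\,Y^2}{\pi v^4m_h^4}\simeq3.8\times10^{-47}\,{\rm cm^2}\Big(\frac{Y}{\rm GeV}\Big)^2,
\qquad Y=-\tfrac12(v\,\partial_v+\eta\,\partial_\beta)\,m ,\tag{7}
$$

$$
\eta=\frac{f_U\cot\beta-f_D\tan\beta}{f}\,\frac{m_h^2}{m_H^2}.
$$

Here f_U and f_D are the scalar nucleon fractions summed over up-type and down-type quarks. They are comparable, and f = f_U + f_D ≃ 0.30.

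In the MSSM with m < μ, Eqs. (3) and (4) give

$$
v\partial_vm=-2a^T\Pi a,\qquad \partial_\beta m=2m_Z^2\mu|\cos2\beta|\,(a_R^2-a_I^2)/\Delta .
$$

Therefore

$$
Y=\frac{m_Z^2}{\Delta}\Big[m|a|^2+\mu\hat b\,(a_R^2-a_I^2)\Big],\qquad \hat b=b-\eta|\cos2\beta| .\tag{8}
$$

The replacement of b by b̂ is the heavy-Higgs shift of the blind spot found by Huang and Wagner [9]. We write Y_h = aᵀΠa for the value of Y at η = 0.

## 4. Constraints on the MSSM parameter space

The Higgs sector enters only through the assumption

$$
b\le\hat b\le b_0<1 .\tag{9}
$$

For m_H ≥ 2 TeV and tan β ≥ 2 we have −0.004 tan β ≤ η ≤ 0. With tan β ≤ 60, condition (9) then holds with b₀ = 0.7, 0.5 and 0.3 for tan β ≥ 2.5, 4 and 8, respectively.

### 4.1 Heavy higgsinos give a small transition

Let μ > m′. Inserting (3) into (5) gives the exact expression

$$
Z_V=|\cos2\beta|\,\frac{m_Z^2(\mu^2+mm')}{\Delta\Delta'}\,|a\times a'| .\tag{10}
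$$

Eliminate M_j between (2) and its primed version, and take the imaginary part:

$$
(m+m')\,g_j\times g_j'=w_j\,{\rm Im}(t\,g_j'-t'g_j).
$$

By (4), both |t| and |t′| are at most π₊′. Hence |g_j×g_j′| ≤ π₊′/m. Next,

$$
a\times a'=\sum_jw_j^2\,g_j\times g_j'-s_Wc_W\,(g_1\times g_2'+g_2\times g_1').
$$

The last bracket has modulus at most 1 by the Cauchy–Schwarz inequality. We obtain

$$
Z_V\le|\cos2\beta|\,L(\mu),\qquad
L(\mu)=\frac{m_Z^2(\mu^2+mm')}{\Delta\Delta'}\Big[s_Wc_W+\frac{m_Z^2(m'+b_0\mu)}{m\,\Delta'}\Big].\tag{11}
$$

Both factors of L decrease with μ for μ > m′.

### 4.2 The condition that χ is lightest

For the rest of this section assume b₀μ < m.

The map $n\mapsto(\mathsf Mn)^*$ is a real symmetric 8×8 matrix $\mathcal M$. Its eigenvalues are plus and minus the four masses. Its gaugino block $\mathcal G$ consists of two 2×2 blocks $\mathcal M_j$ with eigenvalues ±|M_j|. Let W be the 4×2 matrix for which a = Wᵀg.

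Choose z with bμ < z < m. Let Π(z) be the matrix (4) with m replaced by z; it is positive definite. We use Haynsworth's rule [16]: the signature of a symmetric matrix is that of an invertible diagonal block plus that of its Schur complement.

The matrix $\mathcal M-z$ has signature (4,4), and its higgsino block has signature (2,2). So the complement $\mathcal G-z-W\Pi(z)W^T$ has signature (2,2). The larger matrix $\mathcal G-z$ then has at least two positive eigenvalues. Each of its blocks supplies at most one. Thus |M_j| > z for both j, and $\mathcal G-z$ has signature (2,2).

Now consider

$$
\begin{pmatrix}\mathcal G-z&W\\W^T&\Pi(z)^{-1}\end{pmatrix}.
$$

Eliminating the lower block shows that its signature is (4,2). Eliminating the upper block instead then gives

$$
\sum_jw_j^2(\mathcal M_j-z)^{-1}<\Pi(z)^{-1}.\tag{12}
$$

The trace of (12) reads

$$
\sum_j\frac{w_j^2}{|M_j|^2-z^2}<\frac{\mu^2-z^2}{m_Z^2(z^2-b^2\mu^2)} .
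$$

Let z increase to m. The right side stays bounded, so |M_j| > m. The left side has a positive limit, so μ > m. Writing ρ_j = 1/(|M_j|² − m²), we have

$$
m_Z^2\sum_jw_j^2\rho_j\le\frac{\Delta}{m^2-b_0^2\mu^2}.\tag{13}
$$

Put $P_j=(\mathcal M_j-m)^{-1}$. Its eigenvalues are r_j = 1/(|M_j| − m) and −1/(|M_j| + m), and the latter exceeds −1/(2m). The limit of (12) therefore gives w_j²r_j ≤ 1/π₋ + (1 − w_j²)/(2m). Since w_j² ≥ s_W²,

$$
2m\rho_j<r_j\le r(\mu)\equiv\frac1{s_W^2}\Big[\frac{\Delta}{m_Z^2(m-b_0\mu)}+\frac{c_W^2}{2m}\Big].\tag{14}
$$

The derivation shows that (14) also holds with b in place of b₀. Call that smaller bound r_b.

### 4.3 Intermediate higgsino masses give large elastic scattering

Put d = m − bμ. By (3) and the inequality Y_h ≥ π₋|a|², the higgsino fraction of χ is

$$
|h|^2=\frac{m_Z^2|a|^2+2mY_h}{\Delta}\le\Big(\frac1d+\frac{2m}{\Delta}\Big)Y_h .
$$

For the gaugino fraction, put τ = Πa. Equations (2) and (4) give g_j = w_jP_jτ. Hence Σw_j²τᵀP_jτ = τᵀa = Y_h. Also P_j² = ρ_j(1 + 2mP_j), which shows that 1 + 2mP_j is positive. Using |τ|² ≤ π₊Y_h, we find

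$$
\sum_j|g_j|^2=\sum_jw_j^2\rho_j\,\tau^T(1+2mP_j)\tau
\le\frac{r_b}{2m}\big(|\tau|^2+2mY_h\big)\le r_b\Big(1+\frac{\pi_+}{2m}\Big)Y_h .
$$

The two fractions add to one. Adding their bounds and multiplying by d/Y_h gives

$$
\frac d{Y_h}\le1+\frac{2md}{\Delta}+\frac1{s_W^2}\Big[\frac{\Delta}{m_Z^2}+\frac{m+b\mu+c_W^2d}{2m}+\frac{c_W^2m_Z^2(m^2-b^2\mu^2)}{4m^2\Delta}\Big].
$$

Now d ≤ m, m + bμ + c_W²d ≤ 2m and c_W² < 4s_W². So the right side is at most

$$
V(\mu)=\frac{\Delta}{s_W^2m_Z^2}+1+\frac1{s_W^2}+\frac{2m^2+m_Z^2}{\Delta}.\tag{15}
$$

Finally, (8) gives Y/Y_h = (m + μb̂ω)/(m + μbω), where ω = (a_R² − a_I²)/|a|² lies in [−1, 1]. Since b̂ ≥ b, this ratio is smallest at ω = −1. Therefore

$$
Y\ge\frac{m-b_0\mu}{V(\mu)} .\tag{16}
$$

### 4.4 Light higgsinos give a nearly maximal transition

Suppose that δ·r(μ) < 1. Let Γ be the sum of the gaugino fractions of χ and χ′.

From (2) we have |g_j| ≤ |w_j| r_j|t| and |g_j′| ≤ |w_j| r_j|t′|/(1 − δr_j). Bessel's inequality gives |t|² + |t′|² ≤ m_Z². Using r_j² = ρ_j(1 + 2mr_j) with (13) and (14),

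$$
\Gamma\le\frac{1+2mr}{(1-\delta r)^2}\,\frac{\Delta}{m^2-b_0^2\mu^2}.
$$

Put J = |h_I|² + |h_I′|². The second equation of (3) holds whether or not m′ < μ, and it gives J ≤ m_Z²Γ/(4m²).

The vectors n and n′ are orthonormal. The Gram matrix of h_R and h_R′ is therefore the identity minus a positive semidefinite matrix of trace Γ + J. Its determinant is (h_R×h_R′)², which thus lies between 1 − Γ − J and 1. Since |h_I×h_I′| ≤ J/2, Eq. (5) gives Z_V² ≥ 1 − Γ − 2J. Hence

$$
Z_V^2\ge1-E(\mu),\qquad
E(\mu)=\Big(1+\frac{m_Z^2}{2m^2}\Big)\frac{1+2mr}{(1-\delta r)^2}\,\frac{\Delta}{m^2-b_0^2\mu^2}.\tag{17}
$$

Both r and E increase with μ.

## 5. Analysis of the event rates

### 5.1 The gap in the MSSM

**Theorem 1.** Consider the tree-level MSSM with arbitrary complex M₁, M₂ and μ. Assume (9) and an elastic limit |Y| ≤ Y₀. Let μ₋ and μ₊ be any two numbers with m′ < μ₋ < μ₊ such that

$$
Y_0V(\mu_\pm)<m-b_0\mu_\pm,\qquad \delta\, r(\mu_-)<1 .\tag{18}
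$$

Then

$$
\boxed{\ \frac R{R_H}\le\cos^22\beta\;L(\mu_+)^2\qquad\text{or}\qquad\frac R{R_H}\ge1-E(\mu_-)\ }\tag{19}
$$

with L, r, V and E defined in (11), (14), (15) and (17).

*Proof.* If μ ≥ μ₊, the first alternative follows from (6), (11) and the monotonicity of L.

Let μ < μ₊. By (18), b₀μ < m, so μ > m and (16) applies. The function Y₀V(μ) + b₀μ − m is convex for μ > m, because both Δ and 1/Δ are convex there. It is negative at μ₋ and μ₊, and hence between them. In that interval (16) would give Y > Y₀, contrary to assumption.

So μ < μ₋. The second alternative follows from (6), (17) and the monotonicity of r and E. ∎

The lower edge of the gap cannot be improved at leading order. Fix m, m′, β, b̂ = b₀ and a real μ with m′ < μ < m/b₀, and expand in m_Z. At m_Z = 0, the choice M₁ = −m, M₂ = m′ gives simple eigenvalues −m and m′ of the real mass matrix. By the implicit function theorem they can be held fixed by shifts of M₁ and M₂ of order m_Z².

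This bino–wino pair has a = −is_W and a′ = c_W, up to relative corrections of order m_Z². Equations (8) and (10) then give

$$
Y=\frac{m-b_0\mu}{V(\mu)}\,[1+O(m_Z^2)],\qquad Z_V=|\cos2\beta|\,L(\mu)\,[1+O(m_Z^2)] .
$$

So one spectrum saturates (11) and (16) together. We make no optimality claim for the upper edge.

### 5.2 The NMSSM fills the gap

The gap exists because gauge couplings fix the strength of gaugino–higgsino mixing. Substantial mixing then implies a substantial Higgs coupling. The singlino mixes through λ, which can be arbitrarily small. This is the mechanism of [12–14], and we now show that it covers the whole range.

**Theorem 2.** Let tan β > 1, 0 ≤ b̂ ≤ 1, 0 < δ < m and 0 < ζ < 1 − δ²/m². For all sufficiently large real gaugino masses there are real λ, k and x with the following properties. The two lightest neutralinos have masses m and m + δ, the transition strength is Z_V = ζ, and 0 < Y < 2δ.

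*Proof.* First decouple the gauginos, and put ℓ = λv. In the real basis ((n₃ − n₄)/√2, (n₃ + n₄)/√2, n₅), the matrix (1) is

$$
\begin{pmatrix}\mu&0&\ell S\\0&-\mu&\ell C\\ \ell S&\ell C&M_N\end{pmatrix}.
$$

A number z ≠ ±μ is an eigenvalue, with eigenvector e(z), when

$$
M_N-z=\ell^2\Sigma(z),\qquad \Sigma(z)=\frac{S^2}{\mu-z}-\frac{C^2}{\mu+z},\qquad
e(z)\propto\Big(\frac{\ell S}{z-\mu},\frac{\ell C}{z+\mu},1\Big).
$$

Put μ = m′ − ν with 0 < ν ≤ S²δ. Choose M_N = −m + ℓ²Σ(−m) and

$$
\ell^2=(m+m')\Big[\frac{S^2}{\nu}-\frac{C^2}{\delta-\nu}+\frac{S^2}{\mu+m}+\frac{C^2}{\mu+m'}\Big]^{-1}>0 .\tag{20}
$$

Then −m and m′ are exact eigenvalues. The numbers ℓ, μ and M_N determine λ, x and k.

Let z₃ be the third eigenvalue. The characteristic polynomial at −μ and at μ gives

$$
(\mu-m)(m'+\mu)(z_3+\mu)=-2\mu\ell^2C^2,\qquad (m+\mu)\,\nu\,(\mu-z_3)=2\mu\ell^2S^2 .
$$

So z₃ < −μ. Since m < μ < m′ < 2m,

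$$
\frac{|z_3|-\mu}{\nu}=\frac{C^2}{S^2}\cdot\frac{m+\mu}{\mu-m}\cdot\frac{|z_3|+\mu}{m'+\mu}\ge1\cdot3\cdot\frac23>1 .
$$

Thus |z₃| > m′, and the chosen states are the two lightest.

Their eigenvalues have opposite signs. Hence Z_V = |e₁e₂′ + e₂e₁′|, where e = e(−m) and e′ = e(m′) are normalized. As ν → 0 we have ℓ → 0, so χ becomes a pure singlino and Z_V → 0. At ν = S²δ we have ℓ² ≥ 4m² and

$$
e\propto\Big(-\frac{SC\delta}{m+\mu},\,1,\,\frac{C\delta}{\ell}\Big),\qquad
e'\propto\Big(1,\,\frac{SC\delta}{m'+\mu},\,\frac{S\delta}{\ell}\Big).
$$

At this point

$$
Z_V\ge\frac{1-\delta^2/(16m^2)}{1+5\delta^2/(16m^2)}>1-\frac{\delta^2}{m^2}.
$$

By continuity, Z_V = ζ for some ν.

Differentiating the eigenvalue equation gives Y = ℓ²e₃²(m + μb̂)/Δ. Here ℓ²e₃² = (μ − m)²e₂²/C² ≤ 2(μ − m)². Therefore 0 < Y ≤ 2(μ − m) < 2δ.

For finite gaugino masses, replace Σ by the corresponding matrix element of the resolvent of the 4×4 MSSM block. The same two eigenvalue conditions determine ℓ² and M_N. As |M₁|, |M₂| → ∞, all the quantities above converge uniformly on compact subsets of 0 < ν ≤ S²δ. The strict inequalities and the continuity argument therefore persist. ∎

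No large coupling is needed. For δ ≪ m and ν of order δ²/m, the formulas reduce to

$$
|\lambda|\simeq2|k|\simeq\frac{\delta}{Cv}\,\frac{Z_V}{\sqrt{1-Z_V^2}} .
$$

This is of order 10⁻⁶ for δ = 300 keV and Z_V² = 1/2.

Singlet exchange does not spoil the elastic limit. In the Higgs mass matrices of [6], choose A_k = kx. Both singlet scalars then have squared mass close to 3k²x² ≃ 3m²/4. Their mixing with the doublets and their couplings to χ are each of order λ, so their contribution to Y is of order λ².

### 5.3 Numerical values

In the mass range below, the LZ elastic limit is about 3×10⁻⁴⁷ cm² × (m/TeV) [1]. We use the slightly weaker value Y₀ = (m/TeV)^{1/2} GeV, rounded up. We take s_W² = 0.231, m_Z = 91.19 GeV and δ ≤ 1 MeV.

The table follows by substitution in (18) and (19), with cos²2β replaced by 1. No scan is involved. Masses and Y₀ are in GeV, and the intervals are rounded inward.

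| m | Y₀ | b₀ | tan β ≥ | μ₋ | μ₊ | R/R_H forbidden in the MSSM |
|---|---|---|---|---|---|---|
| 498.6 | 0.71 | 0.5 | 4 | 500.1 | 748 | 1.1×10⁻³ to 0.93 |
| 730 | 0.86 | 0.7 | 2.5 | 733.1 | 875 | 9.5×10⁻³ to 0.65 |
| 730 | 0.86 | 0.5 | 4 | 731.8 | 1005 | 6.5×10⁻⁴ to 0.93 |
| 1000 | 1.00 | 0.5 | 4 | 1002.1 | 1290 | 5.0×10⁻⁴ to 0.92 |
| 1000 | 1.00 | 0.3 | 8 | 1001.5 | 1440 | 9.3×10⁻⁵ to 0.97 |
| 2000 | 1.42 | 0.5 | 4 | 2003 | 2265 | 6.7×10⁻⁴ to 0.88 |

For example, in the fourth row Y₀V(μ₋) = 485.2 < 498.95 and Y₀V(μ₊) = 354.1 < 355. There L(μ₊) = 0.0222 and E(μ₋) = 0.074. The forbidden cross sections per neutron run from 3.8×10⁻⁴² to 6.8×10⁻³⁹ cm². By Theorem 2, the NMSSM attains every rate in the last column while respecting the elastic limit.

Two published explanations of the LZ candidate lie inside the gap.

- The NMSSM point BP1 of Lian and Yang [13] has m = 498.6 GeV, δ = 319 keV and Z_V² ≃ 1.9×10⁻³, with 3 TeV gauginos. They report that it satisfies the relic density, collider and solar neutrino constraints. By the first row, its signal has no MSSM counterpart for tan β ≥ 4. The gap therefore contains cosmologically acceptable NMSSM signals.
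- The reference point of Lee and Youn [14, 15] has m = 730 GeV and Z_V² ≃ 0.02. By the second row, the MSSM cannot realize it for tan β ≥ 2.5, whatever the tuning. This strengthens their naturalness argument to an exclusion.

## 6. Conclusion

The question raised in [6] has a positive answer once the vector transition is included in the neutralino–quark Lagrangian. Elastic limits confine the inelastic rate of the MSSM to two widely separated ranges, for all gaugino and higgsino masses and phases. The NMSSM populates the whole interval between them. A measured rate in that interval, with no elastic signal, would exclude MSSM neutralino dark matter and agree with the NMSSM.

The result has the following limits.

- It is proved at tree level, with heavy squarks and under condition (9). It gives no gap as tan β → 1. Loops matter for the value of δ [17], on which (19) depends only weakly, but we have not proved a loop-level statement.
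- It assumes that χ forms the local halo. A higgsino making up only part of the halo could imitate a reduced rate.
- The ratio (6) is independent of the halo, but extracting it from data requires m, δ and the velocity distribution. The resulting uncertainty must be smaller than the gap, which is demanding near the kinematic endpoint.
- A rate outside the gap, or a purely elastic signal, is not covered by this test.

The single LZ candidate does not determine Z_V. Neither theorem depends on that event, and both apply equally to germanium, xenon and heavier targets.
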